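\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bp}{{\bf p}}
\newcommand{\ba}{{\bf a}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\noindent{\LARGE\bf On the sharp spatial condition for return to equilibrium in perturbative algebraic quantum field theory\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}.
We consider a massive scalar field on four dimensional Minkowski spacetime, with a polynomial interaction multiplied by a spatial cutoff $h$. Drago, Faldino and Pinamonti proved that return to equilibrium holds to all orders of perturbation theory if $h$ has compact support, and that it fails if $h=1$. We locate the transition between these two cases. For smooth $h\geq0$ with bounded derivatives, return to equilibrium holds for all polynomial interactions if and only if the Kato norm of the restriction of $h$ to a ball of radius $R$ grows more slowly than every power of $R$. Inverse square decay is thus sufficient, and so is an interaction which fills an infinite tube, while no slower power decay suffices. When the condition holds we obtain a rate of convergence with optimal exponent, also for local excitations of the initial state. When it fails, there is secular growth of arbitrarily high degree.\par}

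\section{Introduction}

A state of thermal equilibrium is expected to absorb a localized disturbance. If a perturbation is added to the dynamics, the original equilibrium state should relax to the perturbed one at the same temperature. For $C^*$-dynamical systems this property was studied by Robinson \cite{Ro73}, and its relation with clustering and with the KMS condition was clarified in \cite{HKT74,BKR78}. The same question can be asked for interacting relativistic fields thanks to Fredenhagen and Lindner \cite{FL14}, who carried Araki's perturbation theory \cite{Ar73} over to perturbative algebraic quantum field theory (pAQFT). Starting from the KMS state $\omega^\beta$ of a massive free field, and from an interaction $V$ whose density is multiplied by a spatial cutoff $h$, they constructed a dynamics $\alpha^V$ and a KMS state $\omega^{\beta,V}$ as formal power series. They also showed that the state survives the adiabatic limit $h\to1$.

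In this setting, Drago, Faldino and Pinamonti \cite[Theorem 3.4]{DFP18} proved {\bf return to equilibrium},
\begin{equation}\label{eq:rte}
\lim_{T\to\infty}\omega^\beta(\alpha_T^V(A))=\omega^{\beta,V}(A),
\end{equation}
at every order, provided that $h$ has compact support. They also showed that \eqref{eq:rte} breaks down for $h=1$, where terms growing with $T$ appear. Galanda, Pinamonti and Sangaletti \cite{GPS23} extended the positive result to charged scalar and Dirac fields and excluded secular growth for a large class of initial states, again for compact spatial support. Related questions are treated in \cite{HV18}, for non-equilibrium steady states, and in \cite{BDP20}, in connection with thermal field theory. We are not aware of any result on \eqref{eq:rte} for cutoffs lying between the two extremes.

Here we determine the nonnegative cutoffs for which \eqref{eq:rte} holds for all interactions. Let $h$ be a smooth function on $\R^3$ which is bounded together with each of its derivatives, and put
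\begin{equation}\label{eq:kato}
\vol_h(R):=1+\int_{|\by|\leq R}|h(\by)|\,\dd\by,\qquad
\kappa_h(R):=1+\sup_{\bx\in\R^3}\int_{|\by|\leq R}\frac{|h(\by)|}{|\bx-\by|}\,\dd\by .
\end{equation}
We call $h$ {\bf thin} if $\kappa_h(R)=O(R^\epsilon)$ for every $\epsilon>0$. Roughly speaking, the interaction region is then at most one dimensional on large scales. In Theorem \ref{th:rate} we prove that, for every $h$, the term of order $n$ in the difference $\omega^\beta(\alpha_T^V(A))-\omega^{\beta,V}(A)$ is
\begin{equation}\label{eq:intro-rate}
O\left(T^{-3/2+\epsilon}\,\vol_h(2T)\,\kappa_h(2T)^{n-1}\right).
\end{equation}
This remains true if the initial state is a local excitation of $\omega^\beta$. For thin $h$ it gives \eqref{eq:rte} with an error $O(T^{-1/2+\epsilon})$. For $|h(\bx)|\leq C(1+|\bx|)^{-\gamma}$ with $\gamma\geq2$, the error is $O(T^{3/2-\min(\gamma,3)+\epsilon})$. Proposition \ref{pr:optimal} shows that these exponents are optimal. Conversely, we prove in Theorem \ref{th:criterion} that, for $h\geq0$, {\em return to equilibrium holds for all polynomial interactions if and only if $h$ is thin.}

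The proof in \cite{DFP18} bounds every propagator by its modulus, which decays like $t^{-3/2}$. This cannot reach the threshold, since the integral of $t^{-3/2}(1+|\bx|)^{-\gamma}$ over the interior of the light cone is finite at infinity only for $\gamma>5/2$. We therefore keep the oscillations in time and take absolute values only in space. For the linear Schr\"odinger equation this is the method of Rodnianski and Schlag \cite{RS04}, who bounded each term of the Born series by means of the Kato norm of the potential. We borrow from them the role of this norm and the form of the estimate for a chain of propagators; see \cite{BC21} for the linear Klein--Gordon equation with a potential. The new difficulty is that an interacting field produces renormalized graphs with any number of loops. We control the large momenta with an argument of \cite{FL14}. We then use Menger's theorem and a bilinear $L^2$ estimate to reduce an arbitrary graph to a single chain, without losing any power of $T$.

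Section \ref{se:setting} fixes the framework. The estimate \eqref{eq:intro-rate} is proved in Section \ref{se:stability}. Section \ref{se:instability} contains the converse and the optimality of the exponents, and Section \ref{se:conclusion} lists what is left open. Two technical propositions are proved in the appendix.

\section{Interacting KMS states with a general spatial cutoff}\label{se:setting}

\subsection{Observables and interacting fields}

Let $M$ be four dimensional Minkowski spacetime, with coordinates $x=(t,\bx)$, and fix $m>0$ and $0<\beta<\infty$. We write $P=\partial_t^2-\nabla^2+m^2$, $\omega_\bp=\sqrt{\bp^2+m^2}$ and $\jb{y}=(1+|y|^2)^{1/2}$. A hat denotes the transform in time, $\hat f(z)=\int e^{izt}f(t)\,\dd t$. For $\Im z>0$ the retarded fundamental solution $\Delta_R$ of $P$ is transformed into the operator $G(z)$ with kernel
\begin{equation}\label{eq:resolvent}
G(z)(\bx,\by)=\frac{e^{ik(z)|\bx-\by|}}{4\pi|\bx-\by|},\qquad k(z):=i\sqrt{m^2-z^2}.
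\end{equation}
With the principal square root, $k$ is holomorphic outside $\{\nu\in\R:|\nu|\geq m\}$. On that set $k(\nu)$ denotes the limit from above, namely $\mathrm{sgn}(\nu)\sqrt{\nu^2-m^2}$.

The {\bf free algebra} $\mathscr A$ consists of the polynomial microcausal functionals of $\phi\in C^\infty(M;\R)$. These are the finite sums $F(\phi)=\sum_j\langle f_j,\phi^{\otimes j}\rangle$, where the kernels $f_j\in\mathcal E'(M^j)$ are symmetric and their wave front sets avoid $\overline V_+^{\,j}\cup\overline V_-^{\,j}$, with $\overline V_\pm$ the closed light cones. We use the product $\star$ given by Wick's theorem with the thermal two-point function
\begin{equation}\label{eq:2pt}
\omega_2^\beta(x,y)=\int\frac{\dd\bp}{(2\pi)^3\,2\omega_\bp}\,
\frac{e^{ip\cdot(x-y)}+e^{-\beta\omega_\bp}e^{-ip\cdot(x-y)}}{1-e^{-\beta\omega_\bp}},
\qquad p\cdot x=-\omega_\bp t+\bp\cdot\bx .
\end{equation}
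The free KMS state is then $\omega^\beta(F)=F(0)$. Translations act by automorphisms $\alpha_{t,\ba}$, and $\alpha_t:=\alpha_{t,0}$.

The {\bf interaction} is
\[
V=\lambda\int\chi(t)h(\bx)\mathcal L_I(x)\,\dd^4x .
\]
Here $\mathcal L_I$ is a real polynomial in $\phi$ and its derivatives, with constant coefficients. The switching function $\chi$ is real and smooth, vanishes for $t\leq-t_*$ and equals $1$ for $t\geq0$. The cutoff $h$ belongs to $C_b^\infty$, the space of real smooth functions whose derivatives of every order, including order zero, are bounded.

We fix renormalized retarded products with the standard properties \cite{EG73,BF00,DF04}. They are multilinear and translation covariant, and they satisfy causal factorization, the Wick expansion and the field equation. They define the {\bf interacting field} $\mathscr R_V(F)\in\mathscr A[[\lambda]]$ of a local functional $F\in\mathscr A$, which depends on $\chi h$ only near the causal past of the support of $F$. Hence $\mathscr R_V(F)$ is defined for every $h\in C_b^\infty$. Let $\mathscr A_I$ be the algebra generated by the $\mathscr R_V(F)$ with $F$ supported in $\{t>0\}$. For $T\geq0$, the {\bf interacting dynamics} acts on it by $\alpha_T^V(\mathscr R_V(F))=\mathscr R_V(\alpha_TF)$.

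\subsection{KMS states and their local excitations}

Suppose first that $h$ has compact support, and let
\[
K:=-\lambda\,\mathscr R_V\Big(\int\dot\chi\,h\,\mathcal L_I\,\dd^4x\Big),\qquad
S_j:=\{0\leq t_1\leq\dots\leq t_j\leq1\}.
\]
We use the following results of \cite{FL14}, in the form recalled in \cite[Section 2]{DFP18}. The values of $\chi$ in the future of the observables play no role in them, by causal factorization. The dynamics is given by
\begin{equation}\label{eq:dyson}
\alpha_T^V(A)=\sum_{j\geq0}i^j\int_{TS_j}\dd t\;[\alpha_{t_1}(K),[\dots,[\alpha_{t_j}(K),\alpha_T(A)]\dots]] .
\end{equation}
Moreover, if $\omega^{\beta,c}$ denotes the connected functions of $\omega^\beta$, then
\begin{equation}\label{eq:araki}
\omega^{\beta,V}(X)=\omega^\beta(X)+\sum_{q\geq1}(-1)^q\int_{\beta S_q}\dd u\;
\omega^{\beta,c}\big(X\otimes\alpha_{iu_1}(K)\otimes\dots\otimes\alpha_{iu_q}(K)\big),
\qquad X\in\mathscr A[[\lambda]],
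\end{equation}
is a KMS state for $\alpha^V$. In particular it is invariant under $\alpha^V$.

For general $h\in C_b^\infty$ we put $h_R(\bx):=h(\bx)\zeta(\bx/R)$, where $\zeta$ is smooth, equals $1$ for $|\bx|\leq4/3$ and vanishes for $|\bx|\geq5/3$. Denoting by $V_R$ the corresponding interaction, we define $\omega^{\beta,V}(A):=\lim_{R\to\infty}\omega^{\beta,V_R}(A)$. The limit exists as in \cite{FL14}, and we check this in Proposition \ref{pr:tail}.

As initial states we allow the {\bf local excitations}
\[
\omega_B^\beta(X):=\frac{\omega^\beta(B^*\star X\star B)}{\omega^\beta(B^*\star B)},
\]
where $B\in\mathscr A[[\lambda]]$ is such that the denominator does not vanish at order zero. The choice $B=1$ gives $\omega^\beta$. For $A\in\mathscr A_I$ we define the coefficients $E_n(T)$ by
\begin{equation}\label{eq:En}
\omega_B^\beta(\alpha_T^V(A))-\omega^{\beta,V}(A)=\sum_{n\geq0}\lambda^nE_n(T).
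\end{equation}
Return to equilibrium means that $E_n(T)\to0$ for every $n$.

\subsection{Thin cutoffs}

A cutoff $h\in C_b^\infty$ is thin if and only if, for every $\epsilon>0$,
\begin{equation}\label{eq:thin}
\int_{|\by-\bx|\leq r}|h(\by)|\,\dd\by\leq C_\epsilon\,r\,(r+|\bx|)^\epsilon,\qquad\bx\in\R^3,\ r\geq1 .
\end{equation}
Indeed, the left hand side is at most $r\kappa_h(r+|\bx|)$. Conversely, assume \eqref{eq:thin}. For $|\bx|\leq2R$, split the second integral in \eqref{eq:kato} into the unit ball and $O(\log R)$ dyadic shells centred at $\bx$, each of which contributes $O(R^\epsilon)$. For $|\bx|>2R$ that integral is at most $\vol_h(R)/R$. We also note that
\begin{equation}\label{eq:compare}
1\leq\kappa_h(R)\leq C\,\vol_h(R),\qquad\vol_h(R)\leq R\,\kappa_h(R),\qquad R\geq1 .
\end{equation}
By \eqref{eq:thin}, $h$ is thin if $|h(\bx)|\leq C\jb{\bx}^{-2}$, if $h\in L^p$ for all $p>3/2$, or if $h$ is supported within bounded distance of a straight line. It is not thin if $h=\jb{\bx}^{-\gamma}$ with $\gamma<2$, or if $h=1$ on an infinite slab.

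\section{Stability for thin cutoffs}\label{se:stability}

Constants may depend on $m,\beta,\chi,\mathcal L_I,A,B$, on the perturbative order and on bounds for the derivatives of $h$. They never depend on $T$ or on the size of the support of $h$. The symbol $\|\cdot\|_{\mathcal S}$ denotes a Schwartz seminorm which depends only on the graph under consideration and may change from line to line.

\subsection{Graph expansion}

Let $h$ have compact support. Choose $\varrho\in C_0^\infty((-1,1)^3)$ such that $\sum_{\ba\in\mathbb Z^3}\varrho(\bx-\ba)=1$, and insert this sum in the argument of $\mathscr R_V$ in the definition of $K$. This gives
\begin{equation}\label{eq:cells}
K=\sum_{n\geq1}\lambda^n\sum_{\ba\in\mathbb Z^3}\alpha_{0,\ba}(K_{n,\ba}),
\end{equation}
where $K_{n,\ba}\in\mathscr A$ is localized near the origin and depends on $h$ only within a fixed distance of $\ba$. Put
\[
b_N(\ba):=\|h\|_{C^N(\ba+[-1,1]^3)} .
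\]

We shall meet expectation values in $\omega^\beta$ of ordered products of factors $\alpha_{t_v+iu_v,\ba_v}(F_v)$, where $u_v\in[0,\beta]$ is nondecreasing along the product. Each $F_v$ is either some $K_{n,\ba_v}$, and then $v$ is called a {\bf cell vertex}, or a coefficient of $A$, $B$ or $B^*$. In the second case $\ba_v=0$ and $v$ is called {\bf anchored}. By Wick's theorem, such an expectation value is a finite sum of amplitudes $\mathcal F_\Gamma$, labelled by graphs $\Gamma$ on these vertices.

Give each of the $L$ lines of $\Gamma$ an orientation. Let $\tau_l$ and $\ba_l$ be the differences, head minus tail, of the real times and of the positions at the ends of the line $l$. Proposition \ref{pr:uv} states that
\begin{equation}\label{eq:amplitude}
\mathcal F_\Gamma=\sum_{\varsigma\in\{\pm1\}^L}\int_{\R^{3L}}\dd\bp\;\Phi_\varsigma(\bp)\prod_le^{i\varsigma_l\omega_{\bp_l}\tau_l+i\bp_l\cdot\ba_l}.
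\end{equation}
Here $\Phi_\varsigma$ is a Schwartz function which does not depend on the real times. For every Schwartz seminorm there is $N$ such that, uniformly in the imaginary times,
\begin{equation}\label{eq:seminorm}
\|\Phi_\varsigma\|_{\mathcal S}\leq C\prod_{v\ \mathrm{cell}}b_N(\ba_v).
\end{equation}

\begin{proposition}\label{pr:tail} (Removal of the cutoff)
For $h\in C_b^\infty$ and $A\in\mathscr A_I$, every coefficient of $\omega^{\beta,V_R}(A)$ converges as $R\to\infty$, with an error $O(R^{-N})$ for every $N$.
\end{proposition}
\begin{proof}
The functions $h_R$, $R\geq1$, are bounded in $C_b^\infty$. Insert \eqref{eq:cells} in \eqref{eq:araki} with $X=A$. All the $\tau_l$ vanish, so that \eqref{eq:amplitude} and \eqref{eq:seminorm} give $|\mathcal F_\Gamma|\leq C_N\prod_l\jb{\ba_l}^{-N}$ for every $N$. The graphs are connected and contain an anchored vertex. Hence the terms in which some $|\ba_v|$ exceeds $R$ add up to $O(R^{-N})$ for every $N$. If $R$ is large, the other terms do not change when $R$ is replaced by any $R'\geq R$.
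\end{proof}

Return to compactly supported $h$ and put $X=\alpha_T^V(A)$. Since $\omega^{\beta,V}$ is invariant, the left hand side of \eqref{eq:En} equals
\begin{equation}\label{eq:difference}
\frac{\omega^\beta(B^*\star X\star B)-\omega^\beta(B^*\star B)\,\omega^\beta(X)}{\omega^\beta(B^*\star B)}
-\big(\omega^{\beta,V}(X)-\omega^\beta(X)\big).
\end{equation}
We expand this expression by means of \eqref{eq:dyson}, \eqref{eq:araki} and \eqref{eq:cells}. The resulting graphs have a {\bf final} vertex, coming from $A$, at time $t_{j+1}:=T$. They have $j$ {\bf intermediate} vertices, coming from \eqref{eq:dyson}, at times $t_1\leq\dots\leq t_j$. The other vertices, called {\bf initial}, are $B^*$ and $B$ or the imaginary time insertions, and their real time is $t_0:=0$.

\begin{proposition}\label{pr:graphs} (Structure of the graphs)
Let $h$ have compact support. Then $E_n(T)$ is a finite linear combination, with coefficients independent of $T$ and of the support of $h$, of terms
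\[
\sum_{(\ba_v)}\int_{\beta S_q}\dd u\int_{TS_j}\dd t\;\mathcal F_\Gamma ,
\]
where the sum runs over the positions of at most $n$ cell vertices and $\Gamma$ has the following properties.
\begin{itemize}
\item[(a)] Each intermediate vertex is joined to a later intermediate vertex or to the final one.
\item[(b)] Some initial vertex is joined to a vertex which is not initial.
\item[(c)] Each connected component contains an anchored vertex.
\end{itemize}
\end{proposition}
\begin{proof}
Each cell vertex carries at least one power of $\lambda$. Expand the nested commutator into $2^j$ products. Suppose that the $i$-th intermediate vertex of a graph is joined to no later vertex. Then the amplitude does not change when that vertex is moved from the left to the right of the later ones, and the corresponding terms cancel in pairs. This proves (a), and shows that the vertices coming from $X$ form a connected subgraph.

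The numerator in \eqref{eq:difference} is the sum of the graphs in which some line joins $X$ to $B^*$ or to $B$. By \eqref{eq:araki}, the second term is a sum of connected graphs with at least one imaginary time insertion. In both cases (b) and (c) follow.
\end{proof}

\subsection{Estimates of the time integrals}

The next proposition bounds an arbitrary graph by the decay of a single chain. For the lines outside the chain it requires only a bound on their Fourier transforms.

\begin{proposition}\label{pr:flow} (Reduction to a chain)
Let $\Gamma$ be a connected oriented graph with $L$ lines, where loops and multiple lines are allowed. Let $\mathcal P$ be a simple directed path from a vertex $\mathsf i$ to a vertex $\mathsf f\neq\mathsf i$. Give $\mathsf i$ the time $0$ and $\mathsf f$ the time $T\geq1$, and let the times of the other vertices range over $\R$. Let $f_l$ be continuous integrable functions such that $\|f_l\|_*:=\sup_\nu\jb{\nu}^{L+2}|\hat f_l(\nu)|<\infty$. For $S\subset\mathcal P$ let $f_S$ be the convolution of the $f_l$ with $l\in S$. Then
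\[
\Big|\int\prod_lf_l(\tau_l)\,\dd t\Big|\leq C_\Gamma\sum_{\emptyset\neq S\subset\mathcal P}\ \sup_{|s|\geq T/(2L)}|f_S(s)|\ \prod_{l\notin S}\|f_l\|_* .
\]
\end{proposition}
\begin{proof}
Let $Z\subset\R^L$ be the space of {\bf flows}, namely of the assignments $\nu=(\nu_l)$ which obey Kirchhoff's law at all vertices except $\mathsf i$ and $\mathsf f$. Let $\val(\nu)$ be the net flow into $\mathsf f$. The indicator function $1_{\mathcal P}$ is a flow with $\val(1_{\mathcal P})=1$. Since $\Gamma$ is connected, the time integral converges absolutely, and Fourier inversion gives
\begin{equation}\label{eq:fourier}
\int\prod_lf_l(\tau_l)\,\dd t=\int_Ze^{-iT\val(\nu)}\prod_l\hat f_l(\nu_l)\,\dd\nu
\end{equation}
for a suitably normalized Lebesgue measure on $Z$. Call two lines $l,l'$ of $\mathcal P$ equivalent if $\nu_l=\nu_{l'}$ for every flow. For an equivalence class $S$, denote the common value by $\nu_S$ and put $\tau_S=\sum_{l\in S}\tau_l$. The lines of $S$ enter \eqref{eq:fourier} only through $\hat f_S(\nu_S)$.

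{\em Step 1: selection of a long class.} Let $\Sigma_1,\dots,\Sigma_p$ be the classes. Take $\psi\in C_0^\infty((-1/L,1/L))$ with $0\leq\psi\leq1$ and $\psi(s)=1$ for $|s|\leq1/(2L)$. Since $\sum_a\tau_{\Sigma_a}=T$ and $p\leq L$, the product of the $\psi(\tau_{\Sigma_a}/T)$ vanishes. Hence
\[
1=\sum_{a=1}^p\big(1-\psi(\tau_{\Sigma_a}/T)\big)\prod_{b<a}\psi(\tau_{\Sigma_b}/T).
\]
Insert this identity in the time integral, fix $a$ and put $S=\Sigma_a$. Write each $\psi$ as a Fourier integral. A factor $e^{i\sigma\tau_{\Sigma_b}/T}$ multiplies every $f_l(\tau)$ with $l\in\Sigma_b$ by $e^{i\sigma\tau/T}$. For $b<a$ this increases $\|f_l\|_*$ at most by a factor polynomial in $\sigma$, which is compensated by the decay of $\hat\psi(\sigma)$. For $b=a$ it multiplies $f_S(s)$ by $e^{i\sigma s/T}$. Thus the factor $1-\psi(\tau_S/T)$ replaces $f_S$ in \eqref{eq:fourier} by $g(s):=(1-\psi(s/T))f_S(s)$, and $\|g\|_\infty$ is at most the supremum in the statement. It remains to prove
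\begin{equation}\label{eq:claim}
\Big|\int_Z\hat g(\nu_S)H(\nu)\,\dd\nu\Big|\leq C\|g\|_\infty\prod_{l\notin S}\|f_l\|_*,
\qquad H(\nu):=e^{-iT\val(\nu)}\prod_{l\notin S}\hat f_l(\nu_l).
\end{equation}
If $S=\mathcal P$, write $\nu=s1_{\mathcal P}+\eta$ with $\eta_S=0$. The integral over $s$ gives $2\pi g(T)$, and the remaining integrand is bounded by $\jb{\eta}^{-L-2}\prod_{l\notin S}\|f_l\|_*$. This proves \eqref{eq:claim} in that case, so we assume $S\neq\mathcal P$.

{\em Step 2: two cycles which share only $S$.} Identify $\mathsf i$ with $\mathsf f$. Then $\mathcal P$ becomes a simple cycle with at least two lines, and flows obey Kirchhoff's law at every vertex. Fix $l_0\in S$. Delete $l_0$, double every other line of $S$ and forget the orientations.

In the resulting graph, no single line $l$ separates the two ends of $l_0$. Indeed, such a line would lie on $\mathcal P$, which still joins these ends, and it would not lie in $S$, whose lines are doubled. Moreover, $l$ and $l_0$ would be the only lines between some set of vertices and its complement. Summing Kirchhoff's law over that set would give $\nu_l=\pm\nu_{l_0}$ on $Z$, and the flow $1_{\mathcal P}$ shows that the sign would be positive. Thus $l\in S$, a contradiction.

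By the edge version of Menger's theorem, the ends of $l_0$ are therefore joined by two paths with no line in common. Closing them with $l_0$, we obtain flows $\xi,\xi'\in Z$ with $\xi_S=\xi_S'=1$, whose supports are disjoint outside $S$. Since $S$ is a proper subset of a simple cycle, no nonzero flow is supported in $S$. It follows that $\xi\neq\xi'$, so that $\xi$ and $\xi'$ are linearly independent. It also follows that the map $\nu\mapsto(\nu_l)_{l\notin S}$ is injective on $Z$.

{\em Step 3: the bilinear estimate.} Choose linear coordinates $\nu=s\xi+s'\xi'+\eta$ on $Z$, where $\eta$ ranges over a complementary subspace on which $\eta_S=0$. Then $\nu_S=s+s'$, and no line outside $S$ depends on both $s$ and $s'$. Hence, for fixed $\eta$, we have $H=H_1(s)H_2(s')$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\Big|\iint\hat g(s+s')H_1(s)H_2(s')\,\dd s\,\dd s'\Big|=\Big|\int g\,\hat H_1\hat H_2\Big|
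\leq2\pi\|g\|_\infty\|H\|_{L^2(\dd s\,\dd s')} .
\]
The injectivity found in Step 2 gives $|H|\leq C\jb{(s,s',\eta)}^{-L-2}\prod_{l\notin S}\|f_l\|_*$. The $L^2$ norm is thus at most $C\jb{\eta}^{-L-1}\prod_{l\notin S}\|f_l\|_*$. This is integrable in $\eta$, and \eqref{eq:claim} follows.
\end{proof}

We apply this result to the integrals over the simplex.

\begin{proposition}\label{pr:time} (Decay of a time ordered graph)
Let $\Gamma$ be a connected graph on the vertices $0,\dots,j+1$, with $L$ lines. Orient each line which is not a loop towards its larger vertex, and suppose that there is a directed path from $0$ to $j+1$. Let $t_0=0$ and $t_{j+1}=T\geq2$. Then, for all $\Phi\in\mathcal S(\R^{3L})$, all signs $\varsigma_l$ and all $\ba_l\in\R^3$,
\[
\Big|\int_{TS_j}\dd t\int\dd\bp\;\Phi(\bp)\prod_le^{i\varsigma_l\omega_{\bp_l}\tau_l+i\bp_l\cdot\ba_l}\Big|
\leq C\|\Phi\|_{\mathcal S}\frac{(\log T)^{j+1}}{T^{3/2}}\sum_{l_0}\prod_{l\neq l_0}\frac1{\jb{\ba_l}} .
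\]
\end{proposition}
\begin{proof}
{\em Step 1: all lines can be made retarded.} Expanding $\Phi$ in Hermite functions, we see that it suffices to treat $\Phi=\prod_l\Phi_l(\bp_l)$, with a bound involving $\prod_l\|\Phi_l\|_{\mathcal S}$. The line $l$ then contributes $\varphi_l(\tau_l,\ba_l)$, where
\[
\varphi_l(\tau,\bx)=\int\Phi_l(\bp)\,e^{i\varsigma_l\omega_\bp\tau+i\bp\cdot\bx}\,\dd\bp
\]
solves $P\varphi_l=0$. On the simplex $\tau_l\geq0$. We may thus replace $\varphi_l$ by $\vartheta\varphi_l$, where $\vartheta(\tau)$ is smooth, vanishes for $\tau\leq-1$ and equals $1$ for $\tau\geq0$. The source $J_l:=P(\vartheta\varphi_l)=\ddot\vartheta\varphi_l+2\dot\vartheta\dot\varphi_l$ is supported in $-1\leq\tau\leq0$, belongs to $\mathcal S(\R^4)$ and depends continuously on $\Phi_l$. Since $\vartheta\varphi_l=\Delta_RJ_l$, formula \eqref{eq:resolvent} gives
\[
\widehat{\vartheta\varphi_l}(\nu,\ba_l)=\int\hat J_l(\nu,\by)\,\frac{e^{ik(\nu)|\ba_l-\by|}}{4\pi|\ba_l-\by|}\,\dd\by .
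\]
We claim that, if $\hat f_l(\nu)=w_l(\nu)e^{ik(\nu)r_l}$ with $w_l\in\mathcal S(\R)$ and $r_l\geq0$, then
\begin{equation}\label{eq:reduced}
\Big|\int_{TS_j}\prod_lf_l(\tau_l)\,\dd t\Big|\leq C\frac{(\log T)^{j+1}}{T^{3/2}}\Big(1+\sum_lr_l\Big)\prod_l\|w_l\|_{\mathcal S}.
\end{equation}
This implies the proposition. Indeed, take $w_l=\hat J_l(\cdot,\by_l)$ and $r_l=|\ba_l-\by_l|$, divide by $\prod_lr_l$ and integrate over the $\by_l$. The seminorms of $w_l$ decay rapidly in $\by_l$, and $\int\jb{\by}^{-4}|\ba-\by|^{-1}\dd\by\leq C\jb{\ba}^{-1}$.

{\em Step 2: removal of the time ordering.} Put $s_i=t_{i+1}-t_i$ for $0\leq i\leq j$. Since $\sum_is_i=T$, the indicator function of $TS_j$ equals $e\prod_i\theta(s_i)$, where
\[
\theta(s):=1_{s\geq0}\,e^{-s/T},\qquad\hat\theta(\mu)=(T^{-1}-i\mu)^{-1}.
\]
Write $\theta=\theta^{\rm lo}+\theta^{\rm hi}$, where $\hat\theta^{\rm lo}$ is $\hat\theta$ times a fixed smooth function which equals $1$ near $0$ and is supported in $|\mu|\leq m/(2j+2)$. Uniformly in $T\geq2$,
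\begin{equation}\label{eq:theta}
\|\hat\theta^{\rm lo}\|_{L^1}\leq C\log T,\qquad|\theta^{\rm hi}(s)|\leq C_N\jb{s}^{-N}.
\end{equation}
The second estimate holds because $\theta^{\rm hi}$ is bounded and the derivatives of $\hat\theta^{\rm hi}$ of each positive order are bounded in $L^1$.

Expand the product, and let $I$ be the set of indices at which $\theta^{\rm hi}$ is chosen. If $I=\{0,\dots,j\}$, the term is $O(T^{-N})\prod_l\|w_l\|_{\mathcal S}$ for every $N$, since some $|s_i|$ is at least $T/(j+1)$ and $|f_l|\leq\|w_l\|_{L^1}$.

Otherwise, freeze the variables $s_i$ with $i\in I$, and merge the vertices $i$ and $i+1$ for every $i\in I$. The merged vertices are intervals of $\{0,\dots,j+1\}$, and $0$ and $j+1$ lie in different ones. The merged graph is therefore connected and contains a simple directed path from the first interval to the last. Give these two intervals the times $0$ and $T$, and every other interval the time of its first vertex. Each $\tau_l$, and each $s_i$ with $i\notin I$, differs from the corresponding difference of the new times by a signed sum of frozen variables.

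For $i\notin I$, write $\theta^{\rm lo}(s_i)$ as a Fourier integral. The difference of the times of two merged vertices is a signed sum of the new $\tau_l$ along a simple path. Hence the resulting exponentials can be absorbed into the lines, up to a phase which does not depend on the remaining times. The effect is to replace $f_l(\tau)$ by $e^{i\mu_l\tau}f_l(\tau+\sigma_l)$, with $|\mu_l|\leq m/2$ and $|\sigma_l|\leq2\sum_{i\in I}|s_i|$. The transform of this function is
\[
w_l^\sharp(\nu)\,e^{ik(\nu+\mu_l)r_l},\qquad w_l^\sharp(\nu):=e^{-i(\nu+\mu_l)\sigma_l}w_l(\nu+\mu_l),
\]
and the seminorms of $w_l^\sharp$ grow at most polynomially in $\sigma_l$.

{\em Step 3: conclusion.} The remaining times now range over $\R$. For every nonempty set $S$ of lines, Proposition \ref{pr:chain} bounds the convolution of the modified $f_l$, $l\in S$, by
\[
C\jb{s}^{-3/2}\Big(1+\sum_{l\in S}r_l\Big)\prod_{l\in S}\|w_l^\sharp\|_{\mathcal S}.
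\]
In particular each of these functions is integrable. Its norm $\|\cdot\|_*$ is at most $\|w_l^\sharp\|_{\mathcal S}$, because $\Im k\geq0$. Proposition \ref{pr:flow} thus bounds the integral over the remaining times by $CT^{-3/2}(1+\sum_lr_l)\prod_l\|w_l^\sharp\|_{\mathcal S}$. Integrating over the frozen variables and over the Fourier variables with the help of \eqref{eq:theta}, we obtain \eqref{eq:reduced}.
\end{proof}

\subsection{Return to equilibrium}

\begin{theorem}\label{th:rate} (Stability)
Let $h\in C_b^\infty$, and let $\mathcal L_I$, $\chi$, $A\in\mathscr A_I$ and $B$ be as in Section \ref{se:setting}. For every $n\geq0$ and $\epsilon>0$ there is $C$ such that, for all large $T$,
\begin{equation}\label{eq:rate}
|E_n(T)|\leq C\,T^{-3/2+\epsilon}\,\vol_h(2T)\,\kappa_h(2T)^{n-1}.
\end{equation}
In particular, if $h$ is thin, return to equilibrium holds and $E_n(T)=O(T^{-1/2+\epsilon})$. If $|h(\bx)|\leq C\jb{\bx}^{-\gamma}$ with $\gamma\geq2$, then $E_n(T)=O(T^{3/2-\min(\gamma,3)+\epsilon})$.
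\end{theorem}
\begin{proof}
Replace $h$ by $h_T=h\,\zeta(\cdot/T)$. For large $T$ this changes neither $A$ nor $\alpha_T^V(A)$, which depend on $h$ only in a ball of radius $T+C$. By Proposition \ref{pr:tail}, it changes the coefficients of $\omega^{\beta,V}(A)$ by $O(T^{-N})$ for every $N$. It is thus enough to estimate the terms of Proposition \ref{pr:graphs} for the cutoff $h_T$. From now on $b_N$ refers to $h_T$.

In such a term, orient the lines towards the later vertex and regard all the initial vertices as one vertex $0$, keeping the original vectors $\ba_l$. By (a) and (b), the resulting graph is connected and contains a directed path from $0$ to the final vertex. Proposition \ref{pr:time}, together with \eqref{eq:amplitude} and \eqref{eq:seminorm}, bounds the term by
\begin{equation}\label{eq:spatial}
C\frac{(\log T)^{n+1}}{T^{3/2}}\sum_{l_0}\sum_{(\ba_v)}\ \prod_{v\ \mathrm{cell}}b_N(\ba_v)\prod_{l\neq l_0}\frac1{\jb{\ba_l}}
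\end{equation}
for some $N$.

We next eliminate the derivatives of $h$. Let $0<\eta<1$ and $m_\ba:=\int_{\ba+[-1,1]^3}|h_T|$. All derivatives of $h_T$ are bounded uniformly in $T$. Interpolation on a cube between $L^1$ and $C^{N'}$, with $N'$ large, therefore gives
\[
b_N(\ba)\leq Cm_\ba^{1-\eta}\leq CT^{3\eta}(m_\ba+T^{-3}),
\]
where the second inequality follows by considering $m_\ba\geq T^{-3}$ and $m_\ba<T^{-3}$ separately. Only $O(T^3)$ of the $b_N(\ba)$ are different from zero. Hence
\begin{equation}\label{eq:sums}
\sum_\ba b_N(\ba)\leq CT^{3\eta}\vol_h(2T),\qquad
\sup_{\ba'}\sum_\ba\frac{b_N(\ba)}{\jb{\ba-\ba'}}\leq CT^{3\eta}\kappa_h(2T).
\end{equation}

Fix $l_0$ in \eqref{eq:spatial} and delete it from the original graph. By (c), at most one component of what is left has no anchored vertex. Choose a spanning forest whose trees are rooted at the anchored vertices and, if that component exists, at one of its cell vertices. Bound $\jb{\ba_l}^{-1}$ by $1$ for the lines outside the forest, and sum over the positions starting from the leaves. Each cell vertex which is not a root is estimated by the second inequality in \eqref{eq:sums}, and the exceptional root by the first. There are at most $n$ cell vertices, so by \eqref{eq:compare} the sum is at most $CT^{3n\eta}\vol_h(2T)\kappa_h(2T)^{n-1}$. Taking $\eta$ small proves \eqref{eq:rate}.

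If $h$ is thin, then $\vol_h(R)=O(R^{1+\epsilon})$ by \eqref{eq:compare}. If $|h|\leq C\jb{\bx}^{-\gamma}$ with $\gamma\geq2$, then $h$ is thin and $\vol_h(R)=O(R^{3-\min(\gamma,3)+\epsilon})$. The last two assertions follow.
\end{proof}

\section{Instabilities beyond the thin case}\label{se:instability}

We now show that neither the hypothesis nor the exponents in Theorem \ref{th:rate} can be improved. Fix a real test function $f(t,\bx)=f_0(t)f_1(\bx)$ with
\[
f_0\in C_0^\infty((0,\infty)),\quad\hat f_0(m)\neq0,\qquad f_1\in C_0^\infty(\R^3),\quad f_1\geq0,\quad f_1\neq0,
\]
and put $f_T(t,\bx)=f(t-T,\bx)$. In this section $A=\mathscr R_V(\phi(f))$, where $\phi(f)=\int f\phi$. We consider two models:
\begin{itemize}
\item[(I)] $\mathcal L_I=\phi-\frac12\phi^2$ and $B=1$, with $\chi$ such that $\hat{\dot\chi}(m)\neq0$;
\item[(II)] $\mathcal L_I=-\frac12\phi^2$ and $B=1+iA$, with any $\chi$.
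\end{itemize}
The condition in (I) holds, for instance, if $\chi$ is nondecreasing and $mt_*<\pi$.

\begin{proposition}\label{pr:growth} (Secular growth)
Let $h\in C_b^\infty$ be nonnegative and not thin. In either model, let $e_n(T)$ be the coefficient of $\lambda^n$ in $\omega^\beta(B^*\star\alpha_T^V(A)\star B)$. For every $a\geq0$ there is $n$ such that $e_n(T)$ is not $O(T^a)$.
\end{proposition}
\begin{proof}
We suppose that $e_n(T)=O(T^a)$ for all $n$, and we deduce \eqref{eq:thin}.

{\em Step 1: the Born series.} The interacting field is the retarded solution of a linear equation with operator $P+\lambda\chi h$. In model (I) there is a source $\lambda\chi h$, and the expectation value of the field is $\sum_{n\geq1}\lambda^nu_n$, where
\[
u_1=\Delta_R(\chi h),\qquad u_n=-\Delta_R(\chi hu_{n-1}).
\]
In model (II) the odd moments vanish, and the expectation value is $i[\alpha_T^V(A),A]$. The commutator is $-i$ times the retarded minus advanced fundamental solution of $P+\lambda\chi h$, and for large $T$ only the retarded part contributes. We accordingly put $u_n=(-\Delta_Rh)^n\Delta_Rf$, where $\chi$ has been dropped because $f$ is supported in $\{t>0\}$. In both models $e_n(T)=\langle f_T,u_n\rangle$ for large $T$.

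At fixed time, $\Delta_R$ is a measure whose total variation grows polynomially. Hence $u_n$ vanishes for $t\leq-t_*$ and is polynomially bounded in $t$, uniformly in $\bx$. For $\Im z>0$ we obtain, in the two models,
\begin{align}
\hat u_n(z)&=-\hat\chi(z)\,(-G(z)h)^n1-\sum_{i=1}^{n-1}(-G(z)h)^{n-i}\rho_i(z),\label{eq:bornI}\\
\hat u_n(z)&=\hat f_0(z)\,(-G(z)h)^nG(z)f_1 .\label{eq:bornII}
\end{align}
Here $\hat\chi(z)=i\hat{\dot\chi}(z)/z$, and $\rho_i(z)=\int_{-t_*}^0e^{izt}(1-\chi)u_i\,\dd t$ is an entire function with values in $L^\infty(\R^3)$. Put $U_n(z):=\langle f_1,\hat u_n(z)\rangle$. The transform of $T\mapsto\langle f_T,u_n\rangle$ is $\hat f_0(-z)U_n(z)$, and $\hat f_0(-m)\neq0$. Our assumption therefore gives
\begin{equation}\label{eq:upper}
|U_n(z)|\leq C_n(\Im z)^{-a-1}\qquad\text{for $z$ near $m$ with $\Im z>0$}.
\end{equation}

{\em Step 2: passage to the real axis.} Let $\delta>0$ be small. On the disc $|z-(m-\delta)|\leq\delta/2$, the norm of $G(z)$ on $L^\infty$ is at most $(\Im k(z))^{-2}\leq C/\delta$. By \eqref{eq:bornI} and \eqref{eq:bornII}, $U_n$ extends holomorphically to this disc and is bounded there by $C_n\delta^{-n-1}$.

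For $0<\eta<1/8$, consider the circles with centre $m-\delta+2i\eta\delta$ and radii $\eta\delta$, $2\eta\delta$ and $\delta/4$. They lie in the disc, the estimate \eqref{eq:upper} applies on the first, and the second passes through $m-\delta$. Hadamard's three circles theorem yields
\[
|U_n(m-\delta)|\leq C_{n,\eta}\,\delta^{-(a+1)(1-\theta)-(n+1)\theta},\qquad\theta=\frac{\log2}{\log(1/(4\eta))} .
\]
Choosing $\eta$ so that $(n+1)\theta\leq1$, we get $|U_n(m-\delta)|\leq C_n\delta^{-a-2}$.

{\em Step 3: positivity.} The operator $G=G(m-\delta)$ has a positive kernel. Define
\[
W_n:=\langle f_1,(Gh)^n1\rangle\quad\text{in model (I)},\qquad
W_n:=\langle f_1,(Gh)^nGf_1\rangle\quad\text{in model (II)}.
\]
For small $\delta$, formulas \eqref{eq:bornI} and \eqref{eq:bornII} give $W_n\leq C|U_n(m-\delta)|+C_n\sum_{1\leq i<n}W_i$. By induction, $W_n\leq C_n\delta^{-a-2}$ for all $n\geq1$.

Let $\mathcal B$ be a ball with centre $\bx$ and radius $r\geq1$, and put $R=r+|\bx|$. For bounded $R$ the inequality \eqref{eq:thin} is trivial, so we assume that $R$ is large. Choose $\delta$ such that $k(m-\delta)=i/R$. Then $\delta\geq1/(2mR^2)$, the kernel of $G$ is at least $c/r$ on $\mathcal B\times\mathcal B$, and $Gf_1\geq c/R$ on $\mathcal B$. Since $h\geq0$, we may restrict to $\mathcal B$ all the integrations against $h$, and we find
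\[
c_nR^{-2}\Big(\frac1r\int_{\mathcal B}h\Big)^n\leq W_n\leq C_nR^{2a+4}.
\]
Thus $\int_{\mathcal B}h\leq C_n\,r\,R^{(2a+6)/n}$. As $n$ is arbitrary, $h$ is thin, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{th:criterion} (Sharp criterion)
For a nonnegative $h\in C_b^\infty$ the following are equivalent.
\begin{itemize}
\item[(i)] The cutoff $h$ is thin.
\item[(ii)] Return to equilibrium holds for all $\mathcal L_I$, $\chi$ and $A\in\mathscr A_I$, and for all local excitations $\omega_B^\beta$.
\item[(iii)] Return to equilibrium holds for all $\mathcal L_I$, $\chi$ and $A\in\mathscr A_I$, with the initial state $\omega^\beta$.
\end{itemize}
Moreover, suppose that $h$ is not thin, and fix any $\mathcal L_I$ and any $a\geq0$. For all but finitely many $c\in\R$, some $E_n(T)$ is not $O(T^a)$ in each of the following cases, where $A=\mathscr R_V(\phi(f))$:
\begin{itemize}
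\item the density is $\mathcal L_I+c(\phi-\frac12\phi^2)$, the initial state is $\omega^\beta$, and $\hat{\dot\chi}(m)\neq0$;
\item the density is $\mathcal L_I-\frac c2\phi^2$, the initial state is $\omega^\beta_B$ with $B=1+iA$, and $\chi$ is arbitrary.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{th:rate} shows that (i) implies (ii), and (iii) is a special case of (ii). The last assertion shows that (iii) implies (i), so it only remains to prove that assertion.

Take $n$ as in Proposition \ref{pr:growth} for the relevant model. Retarded products are multilinear in the interaction. Hence the coefficient of $\lambda^n$ in $\omega^\beta(B^*\star\alpha_T^V(A)\star B)$ is a polynomial in $c$ of degree at most $n$, in which the coefficient of $c^n$ is $e_n(T)$. If this polynomial were $O(T^a)$ for $n+1$ values of $c$, Lagrange interpolation would give $e_n(T)=O(T^a)$. So it is $O(T^a)$ for at most $n$ values of $c$. The series $\omega^\beta(B^*\star B)$ and $\omega^{\beta,V}(A)$ do not depend on $T$. For every other $c$, therefore, one of $E_0,\dots,E_n$ is not $O(T^a)$.
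\end{proof}

\noindent{\bf Remark.} Consider the $\phi^4$ theory with $h=\jb{\bx}^{-\gamma}$, $\gamma\geq0$. The parameter $c$ in the second case is then a finite mass renormalization. If $\gamma\geq2$, all local excitations of $\omega^\beta$ return to equilibrium, whatever $c$ is. If $\gamma<2$, this fails for all but finitely many $c$. For general $\mathcal L_I$ exceptional values do occur, since the added term may cancel the interaction.

\begin{proposition}\label{pr:optimal} (Optimality of the exponents)
Let $\mathcal L_I=\phi$, $B=1$ and $A=\mathscr R_V(\phi(f))$.
\begin{itemize}
\item[(a)] If $h$ has compact support, $\int h\neq0$ and $\hat{\dot\chi}(m)\neq0$, then $\limsup_{T\to\infty}T^{3/2}|E_1(T)|>0$.
\item[(b)] For each $\gamma\in[2,3]$ there is $h\in C_b^\infty$ with $0\leq h\leq C\jb{\bx}^{-\gamma}$ such that $E_1(T)$ is not $O(T^{3/2-\gamma}/\log T)$.
\end{itemize}
\end{proposition}
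\begin{proof}
Put $\Omega=(-\nabla^2+m^2)^{1/2}$ and
\[
g_T:=\Re\big(e^{iT\Omega}\,\Omega^{-2}\hat f_0(\Omega)\,\hat{\dot\chi}(-\Omega)f_1\big).
\]
An integration by parts in time shows that $\langle f_T,\Delta_R(\chi h)\rangle+\int hg_T$ does not depend on $T\geq0$. The function $g_T$ is a solution of the Klein--Gordon equation with Schwartz data. These data do not vanish, because the Fourier transforms involved are analytic and not identically zero. By stationary phase, each spatial derivative of $g_T$ is $O(T^{-3/2})$ uniformly in $\bx$, and $g_T$ decreases rapidly in $T+|\bx|$ on $\{|\bx|\geq4T/3\}$. If $|h|\leq C\jb{\bx}^{-2}$, it follows that $\int hg_T\to0$. Since also $E_1(T)\to0$ by Theorem \ref{th:rate}, we obtain
\[
E_1(T)=-\int hg_T .
\]

In case (a), the amplitude of this oscillatory integral does not vanish at $\bp=0$. Stationary phase gives $E_1(T)=c\,T^{-3/2}\cos(mT+c')+O(T^{-5/2})$ with $c\neq0$.

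For (b) we use the uniform boundedness principle, as was done for the Born series in \cite{GV06}. Let $X_\gamma$ be the Fr\'echet space of real smooth functions whose derivatives of every order are $O(\jb{\bx}^{-\gamma})$. The functions $h^{(T)}:=T^{3/2-\gamma}g_T\,\zeta(\cdot/T)$, $T\geq2$, form a bounded subset of $X_\gamma$, and
\[
T^{\gamma-3/2}\int h^{(T)}g_T=\|g_T\|_{L^2}^2+o(1).
\]
The right hand side has a positive limit by the Riemann--Lebesgue lemma. Hence the continuous functionals $h\mapsto T^{\gamma-3/2}(\log T)\int hg_T$, $T\geq2$, are not equicontinuous, and they are unbounded on some $h\in X_\gamma$. Adding a large multiple of $\jb{\bx}^{-\gamma}$, we write $h$ as a difference of two nonnegative elements of $X_\gamma$. One of them has the required property.
\end{proof}

Part (b) with $\gamma=2$ shows in particular that the exponent $-1/2$ is optimal in the class of thin cutoffs.

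\section{Conclusions and open problems}\label{se:conclusion}

For a massive scalar field in four dimensions, we have identified the nonnegative spatial cutoffs for which every polynomial interaction returns to equilibrium in perturbation theory. They are the thin ones, and the critical power decay is $|\bx|^{-2}$. For a thin cutoff, the errors at all orders decay with a common power of $T$. For any other nonnegative cutoff, no common power of $T$ bounds all orders for all interactions.

Some questions are not settled here. The rate \eqref{eq:rate} contains a factor $T^\epsilon$, and we have not determined the logarithmic corrections. The converse uses $h\geq0$, whereas Theorem \ref{th:rate} allows $h$ to change sign. For an even interaction, such as $\phi^4$, our instability result concerns a local excitation of $\omega^\beta$ and allows finitely many exceptional mass terms. We have not shown that $\omega^\beta$ itself then fails to return to equilibrium for every nonnegative cutoff which is not thin.

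Finally, the positivity of the mass is used throughout, and all statements concern the coefficients of formal power series. The growth found in Section \ref{se:instability} is detected at the threshold frequency $m$, and it does not exclude relaxation in a resummed theory.

\appendix

\section{Two technical propositions}

The first proposition adapts the argument used for Theorem 4 in \cite{FL14}. We give the proof because we need the dependence on $h$.

\begin{proposition}\label{pr:uv}
The amplitudes $\mathcal F_\Gamma$ have the form \eqref{eq:amplitude}, where the functions $\Phi_\varsigma$ do not depend on the real times and satisfy \eqref{eq:seminorm}.
\end{proposition}
\begin{proof}
{\em Step 1: the vertices.} Let $\tilde f$ be the spacetime Fourier transform of a kernel of $F_v$. Split its arguments as $p=(p',p'')$, where the entries of $p'$ lie all in $\overline V_+$ or all in $\overline V_-$. We claim that there is $D$ such that, for every $N$ and every multi-index $\kappa$,
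\begin{equation}\label{eq:vertex}
|\partial^\kappa\tilde f(p',p'')|\leq C_{N,\kappa}\,b\,\jb{p'}^{-N}\jb{p''}^{N+D}.
\end{equation}
Here $b=1$ for an anchored vertex, and $b=b_{N'}(\ba_v)$ for a cell vertex, with $N'$ depending on $N$ and $\kappa$.

For an anchored vertex, $f$ is a fixed compactly supported distribution. Hence $\partial^\kappa\tilde f=O(\jb{p}^D)$, where $D$ is the order of $f$. By microcausality, $\partial^\kappa\tilde f$ decreases rapidly on $\{|p''|\leq c|p'|\}$ for some $c>0$. These two bounds give \eqref{eq:vertex}.

For a cell vertex we use the Wick expansion, translation covariance and the support of the retarded products. They show that $K_{n,\ba}$ is a finite sum of terms
\[
\int d(x_1-x_n,\dots,x_{n-1}-x_n)\,g_\ba(x_1,\dots,x_n)\,A_1(x_1)\cdots A_n(x_n)\,\dd x .
\]
The $A_i$ are monomials in the field and its derivatives, and neither they nor the distribution $d$ depend on $h$ or $\ba$. The test function $g_\ba$ is supported in a fixed compact set. It contains the factor $h(\bx_n+\ba)\varrho(\bx_n)$, so that $\|g_\ba\|_{C^N}\leq C_Nb_N(\ba)$. The distribution $d$ has finite order on compact sets. Integrating by parts in $x_n$ at fixed differences $x_i-x_n$, we get
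\[
|\partial^\kappa\tilde f(p)|\leq C_{N,\kappa}\,b_{N'}(\ba)\,\jb{p}^{D_0}\,\big\langle\textstyle\sum_ip_i\big\rangle^{-N}
\]
for all $N$, with $D_0$ fixed. The entries of $p'$ lie in one cone, so $|p'|\leq C|\sum_ip_i'|$ and $\jb{p'}\leq C\jb{\sum_ip_i}\jb{p''}$. This gives \eqref{eq:vertex} with $D=2D_0$.

{\em Step 2: the lines.} Insert \eqref{eq:2pt} for every line, and choose one of its two terms. The line then carries a momentum $p_l$ on the positive mass shell. Call {\em source} the end at which $e^{ip_l\cdot x}$ appears, and {\em target} the other end. The real times and the positions produce the exponentials in \eqref{eq:amplitude}, after a change of sign of some $\bp_l$. What is left is $\Phi_\varsigma$. Up to a constant, it is the product of the transforms $\tilde f$ of the vertices, evaluated at the momenta $\pm p_l$, and of the weights
\[
\frac{e^{-d_l\omega_{\bp_l}}}{2\omega_{\bp_l}(1-e^{-\beta\omega_{\bp_l}})} .
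\]
To describe $d_l$, place the vertices at the points $u_v$ of a circle of length $\beta$, in the order of the product. Then $d_l\in[0,\beta]$ is the length of the positively oriented arc from the source to the target.

If there are $Q$ vertices, some arc between consecutive vertices has length at least $\beta/Q$. Cut the circle there to obtain a linear order. Call a line {\em forward} if its source precedes its target in this order. Every other line has $d_l\geq\beta/Q$, so its weight decays exponentially together with all its derivatives. The weights of the forward lines are bounded together with their derivatives, since $m>0$.

At each vertex $v$, apply \eqref{eq:vertex} with an exponent $N_v$, taking for $p'$ the momenta of the forward lines with source $v$. A forward line occurs in $p''$ only at its target, which comes later in the order. Choose the $N_v$ recursively from the last vertex to the first, each much larger than all those already chosen. The product of the bounds then has any prescribed polynomial decay in the forward momenta, and at most polynomial growth in the other ones. The exponential weights compensate this growth.

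The same argument applies to the derivatives in the $\bp_l$. This proves \eqref{eq:seminorm}, uniformly in the $u_v$. The uniform convergence also shows that \eqref{eq:amplitude} is the analytic continuation of the real time amplitude.
\end{proof}

The second proposition is a Klein--Gordon analogue of the oscillatory integral estimate in \cite[Section 2]{RS04}, in which small shifts of the frequencies are allowed.

\begin{proposition}\label{pr:chain}
Let $w\in\mathcal S(\R)$, let $r_1,\dots,r_p\geq0$, and let $\mu_1,\dots,\mu_p\in[-m/2,m/2]$. Put $\rho=\sum_lr_l$. Then, for all $t\in\R$,
\[
\Big|\int w(\nu)\,e^{-i\nu t}\prod_{l=1}^pe^{ik(\nu+\mu_l)r_l}\,\dd\nu\Big|\leq C_p\,\|w\|_{\mathcal S}\,\frac{1+\rho}{\jb{t}^{3/2}} .
\]
\end{proposition}
\begin{proof}
We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St93} in the following form. Let $\Psi$ be real and smooth on an interval. Suppose either that $\Psi'$ is monotone and $|\Psi'|\geq\sigma$, or that $|\Psi''|\geq\sigma^2$. Then
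\[
\Big|\int e^{i\Psi}a\Big|\leq C\sigma^{-1}\Big(\sup|a|+\int|a'|\Big).
\]
By a partition of unity, it suffices to treat $w$ supported in $[-\Lambda,\Lambda]$ with $\Lambda\geq1$, and to obtain a bound proportional to $\|w\|_{C^2}$ and polynomial in $\Lambda$. Below, constants may depend on $w$ and $\Lambda$ in this way. The case $|t|\leq16$ is trivial, so let $|t|>16$.

Put $\nu_l=\nu+\mu_l$ and $k_l=k(\nu_l)$, and cut $[-\Lambda,\Lambda]$ at the points where some $\nu_l$ equals $0$ or $\pm m$. On each of the resulting intervals, call $l$ {\em propagating} if $|\nu_l|>m$. The integrand is $w\,a\,e^{i\Psi}$, where
\[
a=\prod_{l\ \text{not prop.}}e^{-|k_l|r_l},\qquad\Psi=\sum_{l\ \text{prop.}}k_lr_l-\nu t .
\]
Each factor of $a$ is monotone with values in $[0,1]$, so the variation of $a$ is at most $p$. For propagating $l$ we have $k_l'=\nu_l/k_l>0$ and $k_l''=-m^2(k_l')^3/\nu_l^3$. The propagating $\nu_l$ all have the same sign, because they differ by at most $m$. Hence $Y:=\sum_{l\ \text{prop.}}r_lk_l'$ and $\Psi'=Y-t$ are monotone. By H\"older's inequality, if $\rho>0$,
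\begin{equation}\label{eq:curvature}
|\Psi''|\geq c\Lambda^{-3}\sum_{l\ \text{prop.}}r_l(k_l')^3\geq c\Lambda^{-3}\,Y^3/\rho^2 .
\end{equation}

Suppose first that $\rho\geq|t|^{1/2}$. On the subinterval where $Y\leq|t|/2$ we have $|\Psi'|\geq|t|/2$, and the contribution is at most $C|t|^{-1}\leq C\rho|t|^{-3/2}$. On the subinterval where $Y\geq|t|/2$, the inequality \eqref{eq:curvature} gives the bound $C\rho|t|^{-3/2}$.

Suppose now that $\rho<|t|^{1/2}$. The function $w\prod_le^{ik_lr_l}$ is absolutely continuous. One integration by parts on the whole line turns the integral into
\[
\frac1{it}\int\Big(w'+iw\sum_{l=1}^pr_lk_l'\Big)\,a\,e^{i\Psi}\,\dd\nu .
\]
Let $\mathcal E$ be the set where $|k_l'|\geq|t|^{1/2}/2$ for some $l$. Since $|k'(\nu)|=|\nu|\,|\nu^2-m^2|^{-1/2}$, this set is a union of at most $2p$ intervals of length $O(1/|t|)$. Moreover $|k'(\nu)|\leq C(1+||\nu|-m|^{-1/2})$, so that $\int_{\mathcal E}(1+|k_l'|)\,\dd\nu\leq C|t|^{-1/2}$ for every $l$. Thus $\mathcal E$ contributes at most $C(1+\rho)|t|^{-3/2}$.

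Outside $\mathcal E$ we have $Y\leq\rho|t|^{1/2}/2\leq|t|/2$, and hence $|\Psi'|\geq|t|/2$. On each of the remaining intervals, whose number is bounded in terms of $p$, every $k_l'$ has constant argument and a monotone modulus not exceeding $|t|^{1/2}/2$. Van der Corput's lemma bounds their contribution by $C|t|^{-2}(1+\rho|t|^{1/2})$, which completes the proof.
\end{proof}

\end{document}
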